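# A short proof of the Saldanha–Shapiro theorem on spaces of locally convex curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saldanha and Shapiro proved that the spaces of locally convex curves in $S^n$ with prescribed initial and final Frenet frames fall into at most $\lceil n/2\rceil+1$ homeomorphism classes, and they refined this in the spin group. We give a short proof of the full theorem that uses neither the topology of globally convex curves nor the combinatorics of Bruhat cells. An independent appendix gives a short proof of the later sharpening by Goulart and Saldanha.

## 1. Introduction

Fix $n\ge2$ and put $m=n+1$. Let $G=\mathrm{Spin}_m$, and let $\Pi:G\to SO_m$ be the double cover, with kernel $\{\pm1\}$. In matrix formulas, an element of $G$ stands for its image under $\Pi$. Put
$$a_j=e_{j+1}e_j^T-e_je_{j+1}^T\in\mathfrak{so}_m,\qquad A=a_1+\dots+a_n .$$
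In $G$ we have $e^{2\pi a_j}=-1$.

A curve $\gamma:[0,1]\to S^n$ is *locally convex* if $\det(\gamma,\gamma',\dots,\gamma^{(n)})>0$. Such a curve, with standard initial frame, is described by its lifted Frenet frame $\Gamma:[0,1]\to G$. Here $\gamma=\Gamma e_1$ and
$$\Gamma(0)=1,\qquad \Gamma'=\Gamma\Lambda,\qquad \Lambda=\sum_j\kappa_ja_j,\qquad \kappa_j>0. \tag{1}$$
We call the $\kappa_j$ the *curvatures*.

We use the space of curves defined in [SS, §2]. It is the set $\mathcal L$ of solutions of (1) with $\kappa_j,1/\kappa_j\in L^2$, identified with $L^2([0,1],\mathbb R^n)$ by the coordinates $x_j=\kappa_j-1/\kappa_j$. Convergence in $\mathcal L$ means $L^2$ convergence of all $\kappa_j$ and $1/\kappa_j$. Put
$$E(\Gamma)=\Gamma(1),\qquad \mathcal L(z)=E^{-1}(z),\qquad \mathcal L(\Pi(z))=\mathcal L(z)\sqcup\mathcal L(-z).$$

For $0\le 2k\le m$, let $M_k=\operatorname{diag}(-I_{2k},I_{m-2k})$, and let $\pm w_k$ be its two lifts. In [SS] these are written $M^{n+1}_s$ and $\pm w^{n+1}_s$, with $s=m-4k$.

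**Theorem 1** (Saldanha–Shapiro [SS, Theorem 1]).

(a) *For $Q\in SO_m$, the space $\mathcal L(Q)$ is homeomorphic to one of the $\lceil n/2\rceil+1$ spaces $\mathcal L(M_k)$.*

(b) *For $z\in G$, the space $\mathcal L(z)$ is homeomorphic to one of $\mathcal L(\pm1)$, or to $\mathcal L(w_k)$ with $0<2k<m$, or, when $n$ is odd, to one of $\mathcal L(\pm w_{m/2})$.*

### Previous work

The proof in [SS] has four stages.

1. The Bruhat decomposition reduces the problem to signed permutation matrices.
2. A sign computation with Vandermonde minors finds the open cell from which a curve reaches each signed permutation.
3. Chopping off the end of a curve is shown to preserve the homotopy type. This relies on the contractibility of spaces of globally convex arcs, quoted from M. Shapiro [SS, Fact 1].
4. Diagonal endpoints are compared through the combinatorics of signed permutations, with a further argument for the spin group.

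Goulart and Saldanha described chopping by reduced words [GS2]. Using their stratification by itineraries [GS3] and a dual CW complex, they then proved a sharper result [GS4, Corollary 1.1]: every nonscalar diagonal endpoint gives the homotopy type of the loop space $\Omega G$. That route is much longer, and it takes the reduction to diagonal endpoints as known. The original proof is the simplest earlier proof of Theorem 1 that I know.

### What is new

The theorems are known, and the contribution is their proofs. Two arguments replace the four stages above.

- **Chopping is a collar argument** (Proposition 4). Let the endpoint vary along one fixed arc ending at $z$. The resulting space retracts onto its boundary $\mathcal L(z)$, and it can also be pushed into its interior. Globally convex curves never appear.
- **Diagonal endpoints are compared by conjugation** (formula (4)). Conjugating by a quarter turn preserves the homeomorphism type. This settles $SO_m$ and $\mathrm{Spin}_m$ together, and no sign of a minor is computed.

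The ideas of chopping, of time reversal and of the triangular group action come from [SS]. The submersion property in Lemma 2 appears in [GS1, Lemma B.4]. Everything we need about these is proved below. Beyond textbook material we quote one general theorem, which [SS] uses for the same purpose.

**Fact** ([BH, Theorem 0.1], with [P]). *A weak homotopy equivalence between separable metrizable manifolds modelled on infinite-dimensional Hilbert space is homotopic to a homeomorphism.*

## 2. Two preliminary lemmas

The first lemma says that endpoints can be moved slightly.

**Lemma 2.** *Each $\mathcal L(z)$ is a Hilbert manifold. For every compact $K\subset\mathcal L$ there are a neighbourhood $V$ of $1$ in $G$ and a continuous map $R:K\times V\to\mathcal L$ with*
$$R(\Gamma,1)=\Gamma,\qquad E(R(\Gamma,v))=E(\Gamma)\,v .$$

*Proof.* We show that $E$ is a $C^1$ submersion. We have $\kappa_j=f(x_j)$, where $f(x)=(x+\sqrt{x^2+4})/2$. Since $f'$ and $f''$ are bounded, the map $x\mapsto\kappa$ is $C^1$ from $L^2$ to $L^1$. Solutions of a linear differential equation depend smoothly on its $L^1$ coefficients. So $E$ is $C^1$, and variation of constants gives
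$$dE(h)\,\Gamma(1)^{-1}=\int_0^1\sum_j f'(x_j)\,h_j\;\Gamma a_j\Gamma^{-1}\,dt .$$

Let $Y\in\mathfrak{so}_m$ be orthogonal to all these vectors, and put $Z=\Gamma^{-1}Y\Gamma$. Since $f'>0$, the skew matrix $Z(t)$ is orthogonal to every $a_j$. Thus $Z_{ij}\equiv0$ for $|i-j|\le1$.

Suppose that $Z_{ij}\equiv0$ for $|i-j|\le d$. The $(j+d,j)$ entry of $Z'=Z\Lambda-\Lambda Z$ gives
$$\kappa_{j+d}\,Z_{j+d+1,\,j}=\kappa_{j-1}\,Z_{j+d,\,j-1}\qquad(1\le j<m-d),$$
where the right side is $0$ for $j=1$. By induction on $j$, the next diagonal of $Z$ vanishes too. Hence $Z=0$ and $Y=0$. So $E$ is a submersion, and its fibres are submanifolds of finite codimension in Hilbert space.

Let $T_x$ be the derivative at $0$ of $h\mapsto E(x)^{-1}E(x+h)$. It is onto, so the map
$$F_x:\mathfrak{so}_m\to G,\qquad F_x(\xi)=E(x)^{-1}E(x+T_x^*\xi)$$
has invertible derivative $T_xT_x^*$ at $0$. By the inverse function theorem with parameters, the local inverses $F_x^{-1}$ for $x\in K$ are defined and jointly continuous on a common neighbourhood $V$ of $1$. Put $R(x,v)=x+T_x^*F_x^{-1}(v)$. ∎

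For $y\in G$, let $d_k(y)$ be the minor formed by the last $k$ rows and the first $k$ columns of $y$. By a *cell* we mean a connected component of the open set
$$\mathcal O=\{y\in G:\ d_1(y)\cdots d_n(y)\neq0\}.$$
Let $D\subset G$ be the finite group of lifts of diagonal matrices.

**Lemma 3.**

(a) *Each cell $C$ has a point $p$ and a homeomorphism $E^{-1}(C)\cong\mathcal L(p)\times C$ under which $E$ is the second projection.*

(b) *Left multiplication by $D$ permutes the cells transitively.*

(c) *For each $z\in G$ there is a cell $C(z)$ containing $ze^{-sA}$ for all small $s>0$.*

*Proof.* (a) Let $B$ be the group of upper triangular matrices with positive diagonal, and $U\subset B$ the subgroup with unit diagonal. Gram–Schmidt defines an action of $U$ on $SO_m$ by
$$uQ=(u\cdot Q)\,b,\qquad b\in B.$$
Since $U$ is contractible, this lifts to an action on $G$ that fixes $1$. The action multiplies each $d_k$ by a positive number. As $U$ is connected, it preserves every cell.

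For $\Gamma\in\mathcal L$, write $u\Gamma(t)=(u\cdot\Gamma(t))\,b(t)$. The logarithmic derivative of $u\cdot\Gamma$ is $b\Lambda b^{-1}-b'b^{-1}$. This matrix is skew, vanishes below the subdiagonal, and has subdiagonal entries $\kappa_j\,b_{j+1,j+1}/b_{jj}$. The positive continuous functions $b_{jj}$ depend continuously on $(u,\Gamma)$ in the uniform norm. So $U$ acts continuously on $\mathcal L$, and $E$ is equivariant.

For $y\in\mathcal O$, Gaussian elimination gives a unique factorization $\Pi(y)=u(y)Pb$, continuous in $y$, with $u(y)\in U$, $b\in B$, and $P$ antidiagonal with entries $\pm1$. (This is the $LU$ factorization after reversing the rows.) Thus $u(y)^{-1}\cdot y$ lies in the finite set of lifts of antidiagonal matrices. On a cell $C$ it is therefore a constant $p\in C$. The required homeomorphism is
$$\Gamma\mapsto\big(u(E(\Gamma))^{-1}\cdot\Gamma,\ E(\Gamma)\big),$$
with inverse $(\Gamma,y)\mapsto u(y)\cdot\Gamma$.

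(b) Left multiplication by $D$ preserves $\mathcal O$ and is transitive on the lifts of antidiagonal matrices. We have just seen that every cell contains such a lift.

(c) Put $\gamma(t)=ze^{tA}e_1$. Then
$$(\gamma,\gamma',\dots,\gamma^{(n)})=ze^{tA}\,(e_1,Ae_1,\dots,A^ne_1),$$
and the last factor lies in $U$. So $d_k(ze^{tA})$ is the Wronskian of the last $k$ coordinates of $\gamma$. The coordinates are analytic, and they are linearly independent because their full Wronskian is $1$. The Wronskian of linearly independent analytic functions is not identically zero, so its zeros are isolated. Hence $ze^{-sA}$ stays in $\mathcal O$, and thus in one cell, for all small $s>0$. ∎

## 3. Chopping

Write $z\sim z'$ if $\mathcal L(z)$ and $\mathcal L(z')$ are homeomorphic.

**Proposition 4.** *If $C(z)=C(z')$, then $z\sim z'$.*

*Proof.* Let $p$ be the point of $C(z)$ given by Lemma 3(a). It suffices to prove $z\sim p$. Choose $\varepsilon>0$ with $ze^{-sA}\in C(z)$ for $0<s<\varepsilon$, and put
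$$X=\{(\Gamma,s)\in\mathcal L\times[0,\varepsilon):\ E(\Gamma)=ze^{-sA}\}.$$
The subset $X_0$ where $s=0$ is $\mathcal L(z)$. By Lemma 3(a), the subset $X_+$ where $s>0$ is homeomorphic to $\mathcal L(p)\times(0,\varepsilon)$.

*The space $X$ deformation retracts onto $X_0$.* For $r\ge0$, extend the curvatures of $\Gamma$ to $[0,1+r]$ by the constant $1$. Let $\Gamma^r\in\mathcal L$ be the extended curve rescaled to $[0,1]$, with curvatures $(1+r)\kappa_j((1+r)t)$. It depends continuously on $(\Gamma,r)$, because dilations act continuously on $L^2$. We have $\Gamma^0=\Gamma$ and $E(\Gamma^r)=E(\Gamma)e^{rA}$. The deformation retraction is
$$(\Gamma,s)\mapsto\big(\Gamma^{\tau s},\,(1-\tau)s\big),\qquad0\le\tau\le1 .$$

*The inclusion $X_+\subset X$ is a weak homotopy equivalence.* On any compact subset of $X$, Lemma 2 provides, for small $\delta>0$, the homotopy
$$(\Gamma,s)\mapsto\big(R(\Gamma,e^{-\tau A}),\,s+\tau\big),\qquad0\le\tau\le\delta .$$
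It starts at the inclusion and lies in $X_+$ for $\tau>0$. So every map of a disc into $X$ with boundary in $X_+$ can be deformed, through such maps, into $X_+$. This proves the claim.

The composite $\mathcal L(p)\to X_+\to X\to X_0=\mathcal L(z)$ is therefore a weak homotopy equivalence. By the Fact, $p\sim z$. ∎

## 4. Proof of Theorem 1

Directly from the definition of $C(z)$,
$$C(qz)=qC(z)\qquad(q\in D,\ z\in G). \tag{2}$$

**Step 1: quarter turns.** *For each $i\in\{1,\dots,n\}$, one of the two elements $e^{\pm\pi a_i/2}$, which we call $r_i$, satisfies $C(r_i)=C(1)$.*

Put $r=e^{\pi a_i/2}$. Take $y=e^{-sA}$ with $s>0$ so small that $y\in C(1)$ and $r^{\pm1}y\in C(r^{\pm1})$. Left multiplication by $e^{\theta a_i}$ rotates rows $i$ and $i+1$. So it changes only one of our minors, namely
$$d_{m-i}(e^{\theta a_i}y)=\cos\theta\;d_{m-i}(y)+\sin\theta\;d_{m-i}(ry).$$
Both coefficients are nonzero, so this function has no zero on one of the intervals $[0,\pi/2]$ and $[-\pi/2,0]$. Hence $y$ lies in the same cell as $ry$ or as $r^{-1}y$, which proves the claim.

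By (2), $C(qr_i)=C(q)$ for $q\in D$. Proposition 4 gives
$$q\sim qr_i\qquad(q\in D). \tag{3}$$

**Step 2: conjugation.** Conjugation by $\operatorname{diag}(1,-1,1,\dots)$ lifts to an automorphism $\phi$ of $G$ whose derivative sends each $a_j$ to $-a_j$. Put $z^*=\phi(z)^{-1}$. This anti-automorphism preserves $D$ and fixes each $r_i$.

For $\Gamma\in\mathcal L(z)$, the curve $t\mapsto\phi(z^{-1}\Gamma(1-t))$ has curvatures $\kappa_j(1-t)$ and runs from $1$ to $z^*$. Reversing the curvatures is a continuous involution of $\mathcal L$, so $z\sim z^*$.

Conjugation by $r_i$ preserves $D$ and exchanges the diagonal entries $i$ and $i+1$. For $q\in D$, two applications of (3) now give
$$q\ \sim\ q^*\ \sim\ q^*r_i=(r_iq)^*\ \sim\ r_iq=(r_iqr_i^{-1})\,r_i\ \sim\ r_iqr_i^{-1}. \tag{4}$$

**Step 3: sorting.** Let $z\in G$. By Lemma 3(b), $C(z)=qC(1)$ for some $q\in D$. By (2), $C(z)=C(q)$ and $C(-z)=C(-q)$. So $z\sim q$ and $-z\sim-q$.

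The matrix $\Pi(q)$ has an even number $2k$ of entries $-1$. Sorting its diagonal by adjacent transpositions gives a product $g$ of the $r_i$ with $\Pi(gqg^{-1})=M_k$. By (4),
$$z\sim gqg^{-1},\qquad -z\sim-gqg^{-1}.$$
The two right sides are $w_k$ and $-w_k$ in some order. Taking the disjoint union proves (a).

For (b), it remains to show that $w_k\sim-w_k$ when $0<2k<m$. Take $i=2k$. The diagonal entries $i$ and $i+1$ of $M_k$ differ, so $w_ka_iw_k^{-1}=-a_i$ and $w_kr_i^{-1}=r_iw_k$. By (4),
$$w_k\sim r_i^2w_kr_i^{-2}=r_i^4w_k=-w_k .$$
This completes the proof of Theorem 1. ∎

## Appendix. The Goulart–Saldanha sharpening

This appendix is not needed for Theorem 1. Of the results above, its proof uses only Lemma 2. Let $\Omega(q)\simeq\Omega G$ be the space of continuous paths in $G$ from $1$ to $q$.

**Theorem 5** ([GS4, Corollary 1.1]). *If $q\in D$ and $\Pi(q)\ne\pm I$, the inclusion $\iota:\mathcal L(q)\to\Omega(q)$ is a weak homotopy equivalence.*

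With Theorem 1, this leaves at most three types of spaces $\mathcal L(z)$ for even $n$, and at most five for odd $n$. The idea of growing loops at both ends of a curve and then spreading them comes from [SS, §8], which treats $\Pi(q)=\pm\operatorname{diag}(1,-1,1,\dots)$. The new point is to grow a degenerate circle first.

*Proof.* Paths start at $1$ and may have any duration. The concatenation $\alpha*\beta$ is $\alpha$ followed by $E(\alpha)\beta$. Subarcs are left translated to start at $1$, and final results are rescaled linearly to $[0,1]$. These operations are continuous, as translations and dilations are continuous on $L^2$. A *loop* is a path ending at $1$. A loop can be inserted in a path and slid along it without changing the endpoint.

A *weak path* is a solution of (1) with piecewise constant curvatures $\kappa_j\ge0$. Let $[j,\theta]$ be the weak path $e^{ta_j}$, $0\le t\le\theta$. The *circle* $c_j=[j,4\pi]$ is a weak loop. Since $\Pi(q)$ is not scalar, we can fix $i$ with $qa_iq^{-1}=-a_i$.

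**Step 1.** *The circle $c_i$ deforms through weak loops to a loop $\omega$ with positive curvatures.*

Every element of $SO_m$ is a finite product of rotations $e^{\theta a_j}$ with $0<\theta<4\pi$. There are countably many index sequences. By Sard's theorem, some map
$$(\theta_1,\dots,\theta_l)\mapsto e^{\theta_1a_{j_1}}\cdots e^{\theta_la_{j_l}}$$
is therefore a submersion at some point of $(0,4\pi)^l$. Fix this sequence and this point.

If $|j-k|=1$, conjugation by $e^{\pi a_j}$ negates $a_k$. So the paths
$$[k,t]*[j,\pi]*[k,t]*[j,3\pi],\qquad0\le t\le4\pi,$$
are loops. Followed by a slide, they deform $c_j$ to $c_k*c_k*c_j$. Since $n\ge2$, repeating this deforms $c_i$ to a concatenation of circles containing each $c_j$ at least $l$ times.

By sliding, put $c_{j_1},\dots,c_{j_l}$ first. Slide $c_{j_l}$ to time $\theta_{l-1}$ of $c_{j_{l-1}}$, slide the resulting loop to time $\theta_{l-2}$ of $c_{j_{l-2}}$, and so on. The whole loop now begins with $[j_1,\theta_1]*\dots*[j_l,\theta_l]$.

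Finally, add a small constant $\eta\ge0$ to all curvatures. By the implicit function theorem, the durations $\theta_1,\dots,\theta_l$ can be adjusted continuously in $\eta$ to keep the loop closed. A small $\eta>0$ gives $\omega$.

**Step 2.** *For compact $K\subset\mathcal L(q)$ and even $N$, the inclusion of $K$ is homotopic in $\mathcal L(q)$ to $\Gamma\mapsto\Gamma*\omega^N$.*

Let $\sigma_\tau$, $0\le\tau\le1$, run first through the arcs $[i,t]$, $0\le t\le4\pi$, and then through the deformation of Step 1. By the choice of $i$, we have $E(\sigma_\tau)\,q\,E(\sigma_\tau)=q$ throughout.

Add $\delta(1-\tau)$ to all curvatures of $\sigma_\tau$, where $\delta>0$. This gives paths $\tilde\sigma_\tau$ with curvatures bounded away from $0$. Define $v_\tau$ by
$$E(\tilde\sigma_\tau)\,q\,v_\tau\,E(\tilde\sigma_\tau)=q.$$
Then $v_0=v_1=1$, and $v_\tau\to1$ uniformly as $\delta\to0$. For small $\delta$, the homotopy $\tilde\sigma_\tau*R(\Gamma,v_\tau)*\tilde\sigma_\tau$ joins $\Gamma$ to $\omega*\Gamma*\omega$ in $\mathcal L(q)$. Slide the first $\omega$ to the end and repeat.

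**Step 3.** Apply Lemma 2 to $\{\omega\}$. Given a compact family of paths $\alpha\in\Omega(q)$, take a large even $N$ and put $t_k=k/N$. For $0\le\tau\le1/N$, let $H_\tau(\alpha)\in\Omega(q)$ be the concatenation, for $k=0,\dots,N-1$, of
$$\alpha|_{[t_k,\,t_k+\tau]}\;*\;R\big(\omega,\ \alpha(t_k+\tau)^{-1}\alpha(t_{k+1})\big).$$
This is defined for large $N$ by equicontinuity.

The map $H_0$ takes values in $\mathcal L(q)$ and is continuous into it. The path $H_{1/N}(\alpha)$ is $\alpha$ with $N$ copies of $\omega$ inserted, and it slides to $\alpha*\omega^N$. For a compact family in $\mathcal L(q)$, these homotopies take place in $\mathcal L(q)$.

Thus, on compact families, $H_0\iota$ is homotopic to the identity by Step 2. So is $\iota H_0$, because $\omega$ is null-homotopic in $G$. Hence $\iota$ induces a bijection on free homotopy classes of maps from every compact space. Since $\pi_1G=\pi_2G=0$, the space $\Omega(q)$ is simply connected. Therefore $\mathcal L(q)$ is simply connected too, and $\iota$ is a weak homotopy equivalence. ∎
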